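# Ordered $k$-Median on Lines and Trees: Hardness and an Efficient Approximation Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

In the ordered $k$-median problem, we open $k$ facilities, sort the clients' distances to them in non-increasing order, and minimize the inner product of the sorted vector with a given non-increasing weight vector. On trees, its best-known special cases, $k$-median, $k$-center and $\ell$-centrum, are solvable in polynomial time. The complexity of the general problem has remained unresolved, even on a line.

We settle it. The problem is *strongly NP-hard on the real line*, already for the Gini weights $n,n-1,\dots,1$. With $r$ distinct weights it is W[1]-hard in $r$, and the natural $n^{O(r)}$-time algorithm has the optimal exponent, up to a constant factor, under the exponential time hypothesis. On the positive side, we give a deterministic $(1+\varepsilon)$-approximation on trees that runs in time $f(\varepsilon)$ times a fixed polynomial. The algorithm is a local search whose moves re-optimize the solution over a window of *distance scales*.

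## 1 Introduction

When placing facilities, one may care about the total distance that clients travel, about the worst-off client, or about something in between. The ordered median objective [NP05] covers this whole range by weighting each client's cost according to its rank.

An instance of *ordered $k$-median* consists of a multiset $\mathcal C$ of $n$ clients and a set $\mathcal F$ of candidate facilities in a metric space, an integer $k\ge1$, and weights $w_1\ge\dots\ge w_n\ge0$. For a nonempty $S\subseteq\mathcal F$, let $d(\mathcal C,S)$ be the vector of distances $d(j,S)=\min_{i\in S}d(j,i)$. We seek a set $S$ with $|S|\le k$ that minimizes
$$\mathrm{cost}(S)=\sum_{i=1}^n w_i\, d(\mathcal C,S)^{\downarrow}_i ,$$
where $v^\downarrow$ denotes $v$ sorted in non-increasing order. We write $\mathrm{OPT}$ for the optimal value. If the first $\ell$ weights are $1$ and the rest are $0$, we get the *$\ell$-centrum* problem, whose extremes are $k$-center ($\ell=1$) and $k$-median ($\ell=n$). The set $\mathcal F$ is finite, except in the *continuous* version, where it is the entire line or tree.

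On trees, dynamic programming solves $k$-median [Tam96] and $\ell$-centrum [Tam01], and it also handles weight vectors with two distinct values [KNP03]. It does not extend to general weights, because the weight applied to a client depends on the costs of all other clients. Aouad and Segev [AS19] singled out lines and trees as cases that lacked even a nontrivial approximation, and gave a $(2+\varepsilon)$-approximation on trees. To our knowledge, neither a polynomial-time exact algorithm nor a hardness result was known for either case. This leaves a basic question: *is ordered $k$-median tractable on a line, and if not, how well can it be approximated?*

### 1.1 Our contributions

We answer both parts of this question.

**Theorem 1.1.** *Ordered $k$-median on the real line is strongly NP-hard, even when $w_i=n-i+1$ for all $i$. In particular, it has no FPTAS unless P $=$ NP.*

**Theorem 1.2.** *Ordered $k$-median on the real line is W[1]-hard when parameterized by the number $r$ of distinct weights. Under the exponential time hypothesis (ETH), it cannot be solved in time $f(r)\,n^{o(r)}$ for any computable $f$.*

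Both theorems hold when the clients are distinct points and $\mathcal F=\mathcal C$, and both hold for the continuous version.

**Theorem 1.3.** *For every $\varepsilon\in(0,1/2]$, there is a deterministic $(1+\varepsilon)$-approximation algorithm for ordered $k$-median on trees with running time $2^{O(\varepsilon^{-5}\log(1/\varepsilon))}\cdot|I|^{O(1)}$, where $|I|$ is the input size. The same holds for the continuous version.*

Thus the problem has an efficient polynomial-time approximation scheme (EPTAS), and Theorem 1.1 rules out making the dependence on $1/\varepsilon$ polynomial. A scheme with running time $|I|^{g(\varepsilon)}$ can be obtained by feeding the proxy costs of [CS19] into the dynamic program of [Tam96]. The content of Theorem 1.3 is that $\varepsilon$ can be removed from the exponent.

| Task | Upper bound (trees) | Lower bound (line) |
|---|---|---|
| Exact, general weights | | strongly NP-hard (Theorem 1.1) |
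| Exact, $r$ distinct weights, $\mathcal F=\mathcal C$ | $n^{O(r)}$ (Remark 2.4) | no $f(r)\,n^{o(r)}$ under ETH (Theorem 1.2) |
| $(1+\varepsilon)$-approximation | EPTAS (Theorem 1.3) | no FPTAS unless P $=$ NP (Theorem 1.1) |

*Table 1: Summary of results.*

**Technical contributions and overview.** Once we fix the threshold distances at which the weights change, the objective becomes a sum over clients, and the problem is easy on trees. All of our results concern the difficulty of choosing these thresholds.

1. **Hardness (Section 3).** We place far-apart gadgets on the line, each with exactly two good configurations. Each gadget therefore encodes a sign. The gadgets do not interact geometrically, but they do interact through the ranking, whenever they contain clients of nearly equal cost. With Gini weights, this interaction expresses Max-Cut. With few distinct weights, we let the *thresholds* play the role of variables, and use the gadgets to impose the constraints of Clique on them.

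2. **Local search over distance scales (Section 4).** There are $O(\log(n/\varepsilon))$ relevant distance scales, and guessing the thresholds on all of them at once is what puts $\varepsilon$ in the exponent. We show that distant scales are almost independent. Given two solutions, one can splice them into a third that behaves like the first on a chosen window of scales and like the second elsewhere (Lemma 4.4). This holds in every metric, and the numbers of facilities add up exactly. It justifies a local search that guesses thresholds on only $\mathrm{poly}(1/\varepsilon)$ scales at a time.

   The remaining difficulty is to finish with at most $k$ facilities. We start with too many and improve the ratio of unspent cost to surplus facilities. We also charge in advance for the few scales on which the optimum is expensive. As a result, the move that removes the last of the surplus is cheap.

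### 1.2 Related work

The book [NP05] surveys ordered median problems. For the continuous version with general weights, Puerto and Rodríguez-Chía [PR05] showed that there is no polynomial-size finite dominating set of candidate locations, even on paths. This obstructs one approach to exact algorithms, but it is not a hardness result.

In general metrics, the $O(\log n)$-approximation of [AS19] was improved to constant factors in [BSS18, CS18] and to $5+\varepsilon$ in [CS19]. These works guess a separable surrogate for the objective, an idea that we use as well. NP-hardness of ordered objectives is known for other problems whose sum version is easy, such as assignment [LMP19] and stable marriage [GS18]. Those reductions are free to choose the costs, whereas here the costs must be distances on a line.

Our analysis pairs each facility with its nearest facility in another solution, as is common in local search for $k$-median [AGK+04, GT08]. It also applies the shifting technique [HM85] to distance scales.

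## 2 Preliminaries

We write $z^+=\max\{z,0\}$ and $\mathrm{Top}_\ell(v)=\sum_{i\le\ell}v_i^\downarrow$, and we set $w_i=0$ for $i>n$. Since the weights are non-increasing,
$$\sum_i w_iv_i^\downarrow=\sum_{\ell}(w_\ell-w_{\ell+1})\,\mathrm{Top}_\ell(v).$$
This quantity is also the largest inner product of $v$ with a permutation of $w$.

**Handling the ordered objective.** We use two ways of making the objective separable. The first is the standard threshold formula.

**Claim 2.1** ([OT03]; see also [CS19]). *We have $\mathrm{Top}_\ell(v)=\min_\theta\bigl[\ell\theta+\sum_j(v_j-\theta)^+\bigr]$, and $\theta=v^\downarrow_\ell$ attains the minimum.*

For the second, let $W(m)=w_1+\dots+w_m$ for integers $m\ge0$. The function $W$ is non-decreasing and concave with $W(0)=0$, so it is subadditive. For $t\ge0$, let $N_S(t)$ be the number of clients $j$ with $d(j,S)>t$.

**Claim 2.2.** *(a) $\mathrm{cost}(S)=\int_0^\infty W(N_S(t))\,dt$. (b) $W(m)\le W(y)+w_{y+1}(m-y)$ for all integers $m,y\ge0$.*

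*Proof.* The $i$-th largest cost exceeds $t$ exactly when $i\le N_S(t)$, which gives (a). Part (b) follows from concavity. ∎

**Separable objectives on trees.** In a tree instance, clients and facilities lie at vertices of a tree with nonnegative edge lengths. We need a budgeted form of the usual dynamic program (cf. [Tam96]).

**Lemma 2.3.** *Let $g,g'$ be non-decreasing functions, where $g$ takes nonnegative integer values, and let $k'\ge1$ and $b\ge0$ be integers. Consider the sets $S\subseteq\mathcal F$ with $1\le|S|\le k'$ and $\sum_jg(d(j,S))\le b$. Given $g$ and $g'$ at all client–facility distances, we can find such a set minimizing $\sum_jg'(d(j,S))$, or report that none exists, in time polynomial in the input size and $b$.*

*Proof.* Label each vertex with a facility, and call an edge *broken* if its endpoints have different labels. A labeling with at most $k'-1$ broken edges uses a set $S$ of at most $k'$ labels, and each client is at least as close to $S$ as to the label of its vertex.

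Conversely, given $S$, label each vertex with its nearest facility in $S$, breaking ties by a fixed order. If a vertex has label $i$, then so does every vertex on its path to $i$. The label classes are therefore connected, and at most $|S|-1$ edges are broken.

So it suffices to optimize over labelings with at most $k'-1$ broken edges, measuring each client's distance to its label. Root the tree. For each vertex, each label of that vertex, each number of broken edges in its subtree, and each $g$-total up to $b$, store the least $g'$-total of the subtree. These tables are computed bottom-up, adding one child at a time. ∎

**Remark 2.4.** With $r$ distinct weights, the objective is a nonnegative combination of at most $r$ functions $\mathrm{Top}_\ell$. We can guess their thresholds among the client–facility distances (Claim 2.1) and apply Lemma 2.3 with $g=0$. This solves the problem on trees in time $(n|\mathcal F|)^r\,|I|^{O(1)}$.

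## 3 Hardness on the line

### 3.1 Encoding signs

A *sign system* has $V\ge1$ variables and $L$ *signed clients*. Each signed client $c$ has a variable $v(c)\in[V]$, a side $s(c)\in\{\pm1\}$, and a rational base $b(c)\ge3$. An assignment $\sigma\in\{\pm1\}^V$ gives it the value
$$x_c(\sigma)=b(c)+s(c)\,\sigma_{v(c)} .$$

We turn a sign system and an integer $H\ge 1$ into an instance on the line. Let $D=\lceil\max_cb(c)\rceil+4$. Variable $v$ gets a gadget with origin $o_v=10Dv$. Relative to its origin, the gadget contains:

- $H$ *heavy* clients at each of the three *sites* $-4,0,4$;
- one *auxiliary* client at each of $-2$ and $2$;
- each signed client $c$ with $v(c)=v$, at position $-s(c)(b(c)+3)$.

Thus $n=L+2V+3VH$. We set $k=2V$.

The *canonical* solution $S_\sigma$ opens $o_v+\sigma_v-3$ and $o_v+\sigma_v+3$ for each $v$. In relative coordinates, it opens $\{-2,4\}$ if $\sigma_v=1$ and $\{-4,2\}$ if $\sigma_v=-1$. All of these points are client locations. In each gadget, the sites then have costs $2,2,0$ and the auxiliary clients have costs $2,0$. Each signed client $c$ has cost $x_c(\sigma)\in[2,D]$.

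Split the ranks $1,\dots,n$, in order, into $L$ ranks, then $2V$ groups of $H$ ranks, then $2V$ ranks, and finally $V$ groups of $H$ ranks. Let $\omega_1\ge\dots\ge\omega_{3V}$ be the total weights of the $3V$ groups.

**Lemma 3.1.** *Suppose that*
$$\min\{\omega_1-\omega_2,\ \omega_{3V}\}\ \ge\ w_1(L+2V)D. \tag{1}$$
*Then for every $\mathcal F$ with $\mathcal C\subseteq\mathcal F\subseteq\mathbb R$,*
$$\mathrm{OPT}=K+\min_\sigma\sum_{i=1}^Lw_i\,x(\sigma)^\downarrow_i,\qquad\text{where } K=2(w_{L+1}+\dots+w_{L+2VH+V}).$$

*Proof.* The cost of $S_\sigma$ is $K+\sum_{i\le L}w_ix(\sigma)_i^\downarrow$. So it suffices to show that every $S\subseteq\mathbb R$ with $|S|\le2V$ costs at least as much as some canonical solution.

Let $u\in\mathbb R^{3V}$ list the distances from the sites to $S$, and let $f_1(S)=\sum_q\omega_qu_q^\downarrow$. Let $f_2(S)$ be the inner product of the sorted costs of the $L+2V$ non-heavy clients with the sorted weights of the ranks outside the groups. The sum $f_1+f_2$ arises from one way of assigning weights to clients, so $\mathrm{cost}(S)\ge f_1(S)+f_2(S)$. Equality holds for canonical solutions.

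Let $k_v$ be the number of facilities of $S$ in $[o_v-5D,\,o_v+5D)$. Every other facility is at distance more than $8$ from the sites of gadget $v$. We claim that the two largest site costs in gadget $v$ sum to at least $4(3-k_v)$.

- If $k_v=0$ or $k_v\ge3$, this is immediate.
- If $k_v=1$, the two outer sites have total cost at least $8$.
- If $k_v=2$, either some site is served from outside the interval, or two sites share a facility.

Summing over gadgets gives $\mathrm{Top}_{2V}(u)\ge4V$. Hence $\mathrm{Top}_q(u)\ge2\min\{q,2V\}$ for all $q$, and canonical solutions attain all of these bounds with equality. Put
$$\eta_1=\mathrm{Top}_1(u)-2\ge0,\qquad \eta_2=\mathrm{Top}_{3V}(u)-4V\ge0,\qquad \eta=\eta_1+\eta_2 .$$
Writing $f_1$ as a combination of the functions $\mathrm{Top}_q$ and using (1), we get, for every $\sigma$,
$$f_1(S)-f_1(S_\sigma)\ \ge\ (\omega_1-\omega_2)\eta_1+\omega_{3V}\eta_2\ \ge\ w_1(L+2V)D\,\eta. \tag{2}$$
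If $\eta\ge1$, the right side is at least $f_2(S_\sigma)$, and we are done.

Suppose that $\eta<1$. Then every site costs less than $3$. This forces $k_v\ge2$, and hence $k_v=2$, for every $v$. The three site costs in each gadget sum to at least $4$, so they sum to at most $4+\eta_2$.

In each gadget, two sites share a facility. These sites must be adjacent, and both cost at most $2+\eta_1$, so that facility is within $\eta_1$ of their midpoint. The third site costs at most $\eta_2$, so the other facility is within $\eta_2$ of it.

Thus $S$ is obtained from some $S_\sigma$ by moving each facility by at most $\eta$. It follows that $f_2(S)\ge f_2(S_\sigma)-w_1(L+2V)\eta$. Together with (2), this gives $\mathrm{cost}(S)\ge\mathrm{cost}(S_\sigma)$. ∎

**Remark 3.2.** The clients can be made distinct. Leave one client at each occupied point, and move the others to distinct new points within distance $\zeta$. The canonical facilities remain client locations, and the cost of every $S\subseteq\mathbb R$ changes by at most $\zeta W(n)$. In both reductions below, yes- and no-instances are separated by an inverse-polynomial gap, and $W(n)$ is polynomially bounded. So an inverse-polynomial $\zeta$ suffices. After scaling, all coordinates are polynomially bounded integers.

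### 3.2 Gini weights: Proof of Theorem 1.1

We reduce from unweighted Max-Cut, which is NP-hard [GJS76]. The variables are the vertices of the graph. Number the edges $e=0,1,\dots$, and let $(\pi_0,\pi_1,\pi_2,\pi_3)=(1,-1,-1,1)$. Note that
$$\sum_i\pi_i=\sum_ii\,\pi_i=0. \tag{3}$$
For each edge $e=\{u,v\}$ and each $i\in\{0,1,2,3\}$, we create a pair of signed clients with index $p=4e+i$. Both clients have base $4p+4$. One has variable $u$ and side $\pi_i$, and the other has variable $v$ and side $-\pi_i$.

Take $w_i=n-i+1$ and $H=8V(L+2V)D$. Then $w_1=n\le4VH$, $\omega_1-\omega_2=H^2$, and $\omega_{3V}\ge H^2/2$. So (1) holds.

Since $x_i^\downarrow$ is the maximum in exactly $L-i$ of the two-element sets of signed clients,
$$\sum_{i=1}^Lw_ix^\downarrow_i=(n-L+1)\sum_cx_c+\sum_{\{c,c'\}}\max\{x_c,x_{c'}\}.$$
The two values in pair $p=4e+i$ sum to $8p+8+\pi_i(\sigma_u-\sigma_v)$. We evaluate the right side in three parts.

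- By (3), $\sum_cx_c$ does not depend on $\sigma$.
- The values in pair $p$ exceed those of the $2p$ clients in earlier pairs. So the maxima taken across different pairs total $\sum_p2p\cdot(\text{sum of pair }p)$. By (3), this does not depend on $\sigma$ either.
- The maximum within pair $p$ is $4p+4+\max\{\pi_i\sigma_u,-\pi_i\sigma_v\}$. Over the four pairs of edge $e$, the last term sums to $4$ if $\sigma_u=\sigma_v$, and to $0$ otherwise.

By Lemma 3.1, $\mathrm{OPT}$ is an efficiently computable constant plus four times the minimum number of uncut edges. All numbers in the instance are polynomially bounded, so the problem is strongly NP-hard. Since $\mathrm{OPT}$ is a polynomially bounded integer, an FPTAS would compute it exactly. ∎

### 3.3 Few distinct weights: Proof of Theorem 1.2

We reduce from finding a clique of size $\kappa\ge2$ in a graph with vertex set $\{0,\dots,m\}$ and at least one edge. This problem is W[1]-hard [DF95], and under ETH it has no $f(\kappa)\,m^{o(\kappa)}$-time algorithm [CHKX06].

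**An intermediate problem.** Let $\theta=(\theta_0,\dots,\theta_{2\kappa})$ range over $\{0,\dots,m\}^{2\kappa+1}$. A *hinge* is a function $(a-\theta_z)^+$ with $a\in\{0,\dots,m\}$. Suppose that we are given positive integers $h_z$, and for each variable $v\in[V]$ two sums of hinges $A_v$ and $B_v$. We first show how to encode the minimization of
$$\Psi(\theta)=\sum_zh_z\theta_z+\sum_v\min\{A_v(\theta),B_v(\theta)\}.$$

For each occurrence of a hinge $(a-\theta_z)^+$ in $A_v$, we add a pair of signed clients with variable $v$ to *band* $z$:

- one with side $+1$ and base $4z+4+\frac a{m+1}$;
- one with side $-1$ and base $4z+4$.

For hinges in $B_v$ we do the same with the sides exchanged. We also add to band $z$ another $h_z$ pairs with $a=0$, attached to any variable.

The values in band $z$ lie in $[4z+3,4z+6)$, so the bands do not overlap. The sum of each pair does not depend on $\sigma$. In each pair, one value is below $4z+4$, and the other is $4z+5+\frac{a'}{m+1}$. Here $a'=a$ if the hinge is *active*, and $a'=0$ otherwise. The hinges of $A_v$ are active when $\sigma_v=1$, and those of $B_v$ are active when $\sigma_v=-1$.

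Let $\ell_z$ be $h_z$ plus the number of signed clients in bands above $z$. Band $z$ has at least $h_z$ pairs, so Claim 2.1 gives
$$\mathrm{Top}_{\ell_z}(x(\sigma))=\text{const}+\frac1{m+1}\min_{\theta_z\in\{0,\dots,m\}}\Bigl[h_z\theta_z+\sum_{\text{active hinges of band }z}(a-\theta_z)^+\Bigr].$$

Set $H=(2\kappa+3)(L+2V)D$ and
$$w_i=1+\mathbf 1[i\le L+H]+|\{z:i\le\ell_z\}| .$$
There are at most $2\kappa+3$ distinct weights, $w_1=2\kappa+3$, and $\omega_1-\omega_2=\omega_{3V}=H$. So (1) holds. Moreover,
$$\sum_{i\le L}w_ix_i^\downarrow=2\sum_cx_c+\sum_z\mathrm{Top}_{\ell_z}(x).$$
Applying Lemma 3.1, and exchanging the minimizations over $\sigma$ and $\theta$, we obtain
$$\mathrm{OPT}=\text{const}+\frac1{m+1}\min_\theta\Psi(\theta),$$
where the constant is efficiently computable.

**Encoding Clique.** For $i\in[\kappa]$, write $y_i=\theta_{2i-1}$ and $y_i'=\theta_{2i}$. For all $i<j$ and every ordered pair $(a,b)$ of adjacent vertices, create a *test* variable with
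$$A=(1-\theta_0)^+,\qquad B=(a-y_i)^++(m-a-y_i')^++(b-y_j)^++(m-b-y_j')^+ .$$
Let $M$ be the number of tests, and set $h_0=M$. No other variable will involve $\theta_0$, so we may assume $\theta_0=0$ when minimizing $\Psi$. A test then contributes $0$ if $B=0$, in which case we say it *passes*, and contributes $1$ otherwise.

Let $P=M+1$, and set $h_z=2mP$ for $z\ge1$. For each $i\in[\kappa]$, add $P$ copies of each of the following.

- A variable with $A=B=\sum_{a=1}^m(a-y_i)^++\sum_{a=1}^{m-1}(a-y_i)^+=(m-y_i)^2$, and the analogous variable for $y_i'$.
- For each $a\in[m]$, two variables with $A=(m-y_i)^+$ and $B=m\,(a-y_i')^+$. Over all $a$, these contribute $2(m-y_i)(m-y_i')$.

Together with the linear terms, these variables contribute
$$P\bigl[(2m-y_i-y_i')^2+2m(y_i+y_i')\bigr]=P\bigl[(y_i+y_i'-m)^2+3m^2\bigr].$$
Therefore
$$\Psi(\theta)=3m^2P\kappa+M+P\sum_i(y_i+y_i'-m)^2-(\text{number of passing tests}).$$

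Since $P>M$, every minimizer has $y_i+y_i'=m$ for all $i$. In that case, the test for $(i,j,a,b)$ passes exactly when $y_i=a$ and $y_j=b$. So the number of passing tests is the number of pairs $i<j$ for which $y_i$ and $y_j$ are adjacent. It can reach $\binom\kappa2$ if and only if the graph has a clique of size $\kappa$.

The instance has size polynomial in $m$ and $\kappa$, and $r\le2\kappa+3$. Both claims of the theorem follow. ∎

## 4 An efficient approximation scheme on trees

We give a $(1+O(\varepsilon))$-approximation, assuming that $1/\varepsilon\ge2$ is an integer. Rescaling $\varepsilon$ then yields Theorem 1.3 for finite $\mathcal F$. We may assume that $|\mathcal F|>k$ and $\mathrm{OPT}>0$; the latter can be tested using Lemma 2.3. Fix an optimal solution $S^*$.

### 4.1 Profiles and the potential

If $\Delta$ is the largest client cost under $S^*$, then $w_1\Delta\le\mathrm{OPT}\le nw_1\Delta$. So by trying polynomially many values, we may assume that we have an estimate $A\in[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$. Define
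$$\tau_q=2^q\cdot\frac{\varepsilon A}{W(n)},\qquad Q=\lceil\log_2(n/\varepsilon)\rceil,\qquad B=(1+4\varepsilon)A,\qquad \Lambda=\frac{168}{\varepsilon} .$$
The *scales* are the intervals $I_0=[0,\tau_0)$, $I_q=[\tau_{q-1},\tau_q)$ for $q\in[Q]$, and $I_{Q+1}=[\tau_Q,\infty)$. The distance between two scales is the difference of their indices. Note that $\tau_Q\ge A/w_1\ge\Delta$.

A *profile* is a step function $y:[0,\infty)\to\{0,\dots,n\}$ that is eventually zero. For $J\subseteq[0,\infty)$, let $c_J(y)=\int_JW(y(t))\,dt$. We omit the subscript when $J=[0,\infty)$. By Claim 2.2, $\mathrm{cost}(S)=c(N_S)$.

We round $N_{S^*}$ up to a profile $\widehat N$ that has a short description on each scale. Let $\mathcal V$ consist of $0$, $n$, and the numbers $\lfloor(1+\varepsilon)^i\rfloor\le n$ for integers $i\ge 0$. Set $\widehat N=n$ on $I_0$ and $\widehat N=0$ on $I_{Q+1}$. Split every other scale into $1/\varepsilon$ equal subintervals. On a subinterval with left endpoint $t'$, let $\widehat N$ be the least element of $\mathcal V$ that is at least $N_{S^*}(t')$.

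Then $\widehat N$ is non-increasing and $\widehat N\ge N_{S^*}$. For $t\ge\tau_0$, we also have $\widehat N(t)\le(1+\varepsilon)N_{S^*}(t/(1+\varepsilon))$. By concavity of $W$,
$$c(\widehat N)\le\varepsilon A+(1+\varepsilon)^2\mathrm{OPT}\le B .$$

Next we isolate the scales on which the optimum is expensive. For a union of scales $R$, let $R^+$ be the union of all scales within distance $\Lambda$ of $R$. Let $s=\frac{\Lambda}{\varepsilon}\bigl(\frac{2\Lambda}{\varepsilon}+1\bigr)=O(\varepsilon^{-4})$.

**Lemma 4.1.** *There is a union of scales $R$ such that (a) $R^+$ has at most $s$ scales; (b) $c_{I_q}(\widehat N)\le\varepsilon B/\Lambda$ for every scale $I_q$ outside $R$; and (c) $c_{R^+\setminus R}(\widehat N)\le\varepsilon B$.*

*Proof.* Let $R_0$ consist of the scales with $c_{I_q}(\widehat N)>\varepsilon B/\Lambda$. There are at most $\Lambda/\varepsilon$ of them. Let $R_{h+1}=R_h^+$. The sets $R_{h+1}\setminus R_h$ for $0\le h<1/\varepsilon$ are disjoint, so one of them contributes at most $\varepsilon B$ to $c(\widehat N)$. Take $R=R_h$ for this $h$. ∎

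The algorithm guesses $R$ and the values of $\widehat N$ on $R$. It therefore knows $\Gamma=c_R(\widehat N)$. With $\bar R=[0,\infty)\setminus R$, we define the potential
$$\Phi(y)=c_{\bar R}(y)+\max\{c_R(y),\Gamma\},\qquad\Phi(S)=\Phi(N_S).$$
Thus every solution is charged at least what $\widehat N$ costs on $R$. We have $\mathrm{cost}(S)\le\Phi(S)$ and $\Phi(\widehat N)\le B$. Also, for any two profiles,
$$\Phi(y)\le\Phi(y')+\int_0^\infty\bigl(W(y(t))-W(y'(t))\bigr)^+dt. \tag{4}$$

The next lemma is the only place where the analysis needs a tree. It says that knowing an upper bound on the profile of a solution is almost as good as knowing the solution.

**Lemma 4.2.** *Let $y$ be a profile with $\Phi(y)\le3B$, let $k'\ge1$, and let $\eta>0$. Suppose that some $Y\subseteq\mathcal F$ has $|Y|\le k'$ and $N_Y\le y$. Then we can find $S\subseteq\mathcal F$ with $|S|\le k'$ and $\Phi(S)\le\Phi(y)+\eta$, in time polynomial in the input size and $B/\eta$.*

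*Proof.* For $J\in\{R,\bar R\}$, define
$$a_J=\int_J\bigl(W(y(t))-y(t)\,w_{y(t)+1}\bigr)dt\ \ge0,\qquad g_J(x)=\int_{J\cap[0,x)}w_{y(t)+1}\,dt .$$
Each $g_J$ is non-decreasing, and $\sum_jg_J(d(j,S))=\int_Jw_{y(t)+1}N_S(t)\,dt$ for every $S$. By Claim 2.2(b),
$$c_J(N_S)\le a_J+\sum_jg_J(d(j,S))\qquad\text{for every }S.$$
For $S=Y$, the right side is at most $c_J(y)$, because $N_Y\le y$.

Apply Lemma 2.3 with $g=\lfloor ng_R/\eta\rfloor$, $b=\lfloor n(c_R(y)-a_R)/\eta\rfloor\le3nB/\eta$, and $g'=g_{\bar R}$. The set $Y$ is feasible. So the output $S$ satisfies $c_{\bar R}(N_S)\le c_{\bar R}(y)$ and $c_R(N_S)\le c_R(y)+\eta$. ∎

### 4.2 The algorithm

**Windows and regions.** For an *offset* $\rho\in\{0,\dots,\Lambda-1\}$, the *cuts* are the points $\tau_q$ with $0\le q\le Q$ and $q\equiv\rho\pmod\Lambda$. They split $[0,\infty)$ into *windows*, each consisting of at most $\Lambda$ scales.

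Merge all windows that meet $R$ into one *region*, and let each remaining window be a region by itself. This gives a partition $\mathcal U_\rho$ of $[0,\infty)$ into at most $Q+2$ regions. The merged region lies in $R^+$, so every region has at most $s$ scales.

**Target profiles.** Fix a current solution $X$ and a region $U\in\mathcal U_\rho$. The maximal intervals of $U$ and of its complement are called *zones*. The zones in $U$ are *owned* by $S^*$, and the others are owned by $X$. Every zone $[\alpha,\beta)$ has $\beta\ge4\alpha$, where we allow $\alpha=0$ and $\beta=\infty$.

Write $M_X=N_X$ and $M_{S^*}=\widehat N$. For a cut $\tau$, let
$$\xi(\tau)=N_X(\tau/2)+\widehat N(\tau/2),$$
and let $\xi(\infty)=0$. For each zone $[\alpha,\beta)$ with owner $Z$, define
$$y_U(t)=\min\bigl\{n,\ M_Z(t-2\alpha)+\xi(\beta)\bigr\}\qquad\text{for }t\in[3\alpha,3\beta). \tag{5}$$
The intervals $[3\alpha,3\beta)$ partition $[0,\infty)$, so $y_U$ is a profile. It depends on $\widehat N$ only through the $O(s)$ scales within distance two of $U$. We can therefore enumerate all possibilities for $y_U$.

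**Measuring progress.** Let $T=(1+2\varepsilon)B$ and $\eta=\frac{\varepsilon B}{2(Q+2)}$. For $|X|>k$, define
$$\lambda(X)=\frac{T-\Phi(X)}{|X|-k}.$$
This is the amount that we can still afford to pay for each surplus facility that we close.

---

**Algorithm Window-Search**

For each guess of $A$, of $R$ (with at most $s$ scales in $R^+$), and of $\widehat N$ on $R$, such that $\Phi(\mathcal F)\le B$:

1. Set $X\leftarrow\mathcal F$.
2. For every offset $\rho$, every $U\in\mathcal U_\rho$, and every guess of $\widehat N$ on the scales within distance two of $U$, form $y_U$ by (5). If $\Phi(y_U)\le3B$, run the procedure of Lemma 4.2 on $y_U$ for each $k'\in\{1,\dots,|\mathcal F|\}$. Let $\mathcal Y$ be the collection of outputs.
3. Record every $Y\in\mathcal Y$ with $|Y|\le k$.
4. If some $Y\in\mathcal Y$ has $|Y|>k$ and $\lambda(Y)\ge\lambda(X)+\eta/|\mathcal F|$, set $X\leftarrow Y$ and go to step 2. Otherwise, proceed to the next guess.

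Return the cheapest recorded solution.

---

The following lemma is the core of the analysis. We prove it in Section 4.3, after deriving the theorem from it.

**Lemma 4.3.** *Suppose that $A$, $R$ and $\Gamma$ are guessed correctly, that $|X|>k$, and that $\lambda=\lambda(X)>0$. Then there are an offset $\rho$, a region $U\in\mathcal U_\rho$, and a set $Y_U\subseteq\mathcal F$ with $N_{Y_U}\le y_U$, such that*

*(a) $\Phi(y_U)\le T+2\varepsilon B$, and*

*(b) $\Phi(y_U)+\lambda\,(|Y_U|-k)\le T-2\eta$.*

*Proof of Theorem 1.3 for finite $\mathcal F$.* Consider the correct guess. Since $N_{\mathcal F}\le\widehat N$, we have $\Phi(\mathcal F)\le B<T$. So this guess is examined, and $\lambda(X)$ is positive throughout.

Consider the last execution of step 2 for this guess, and apply Lemma 4.3. By (a), $\Phi(y_U)\le3B$. By Lemma 4.2 with $k'=|Y_U|$, the collection $\mathcal Y$ contains a set $Y$ with $|Y|\le|Y_U|$ and $\Phi(Y)\le\Phi(y_U)+\eta$. By (b),
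$$\Phi(Y)+\lambda(|Y|-k)\le T-\eta .$$
If $|Y|>k$, this gives $\lambda(Y)\ge\lambda+\eta/|\mathcal F|$, and step 4 would have continued the search. Hence $|Y|\le k$, and $Y$ is recorded. By (a),
$$\mathrm{cost}(Y)\le\Phi(Y)\le T+2\varepsilon B+\eta\le(1+5\varepsilon)B=(1+O(\varepsilon))\,\mathrm{OPT}.$$

*Running time.* For every guess that is examined, $\lambda(X)$ lies in $(0,T]$ and grows by at least $\eta/|\mathcal F|$ in each iteration. So there are $O(Q|\mathcal F|/\varepsilon)$ iterations. Each call to Lemma 4.2 takes time polynomial in $|I|$ and $1/\varepsilon$.

Both $Q$ and $|\mathcal V|$ are $O(\varepsilon^{-1}\log n)$. A guess of $\widehat N$ on $O(s)$ scales consists of $O(s/\varepsilon)$ values from $\mathcal V$. Apart from polynomial factors, the number of guesses, including those in step 2, is therefore $(\varepsilon^{-1}\log n)^{O(\varepsilon^{-5})}$. Since $(\ln n)^a\le a^an$ for every positive integer $a$, this is at most $2^{O(\varepsilon^{-5}\log(1/\varepsilon))}\,n$. ∎

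### 4.3 Splicing two solutions: Proof of Lemma 4.3

We splice $X$ and $S^*$ once for each region. Together, these splices replace all of $X$ by all of $S^*$, so on average they make progress. Errors arise only at the cuts, and a good offset makes them small.

Treat $X$ and $S^*$ as disjoint sets, by making two copies of any common facility. For $z\in X$ let $\delta(z)=d(z,S^*)$, and for $z\in S^*$ let $\delta(z)=d(z,X)$. We say that $z$ is *filed* in the window or zone $[\alpha,\beta)$ if $\alpha<\delta(z)\le\beta$. If $\delta(z)=0$, it is filed in the first window and the first zone.

For a region $U$, let $Y_U$ consist of the facilities that belong to the owner of the zone in which they are filed. That is, we remove from $X$ its facilities filed in $U$, and add the facilities of $S^*$ filed in $U$. Each facility is filed in exactly one region, so
$$\sum_{U\in\mathcal U_\rho}\bigl(|Y_U|-|X|\bigr)\le|S^*|-|X|\le k-|X|. \tag{6}$$
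(The first relation is an inequality only because copies may coincide.)

Let $\bar y_U$ be the ideal splice of the two profiles, equal to $\widehat N$ on $U$ and to $N_X$ elsewhere. Let $\partial U$ be the set of cuts that separate $U$ from its complement, and define
$$\mathrm{err}(U)=7\sum_{\tau\in\partial U}\tau\,W(\xi(\tau)).$$

**Lemma 4.4.** *For every region $U$, we have (a) $N_{Y_U}\le y_U$, and (b) $\Phi(y_U)\le\Phi(\bar y_U)+\mathrm{err}(U)$.*

*Proof.* (a) We first show that if $z$ is filed in a zone $[\alpha,\beta)$ with $\beta<\infty$, then $d(z,Y_U)\le2\beta$. We use induction over the zones, in increasing order.

If $z\in Y_U$, there is nothing to prove. Otherwise, let $z'$ be the nearest facility to $z$ in the other solution. Then $\delta(z')\le d(z,z')=\delta(z)\le\beta$. If $z'$ is filed in the same zone as $z$, it belongs to that zone's owner, so $z'\in Y_U$. If not, it is filed in an earlier zone, and $d(z',Y_U)\le2\alpha$ by induction. In both cases, $d(z,Y_U)\le\beta+2\alpha\le2\beta$.

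Now fix any zone $[\alpha,\beta)$, with owner $Z$. Let $j$ be a client with $d(j,X)\le\beta/2$ and $d(j,S^*)\le\beta/2$. All but at most $\xi(\beta)$ clients have this property. Let $z$ be the facility of $Z$ nearest to $j$. By the triangle inequality, $\delta(z)\le\beta$.

If $z$ is filed in this zone, then $z\in Y_U$. Otherwise it is filed in an earlier zone, and $d(z,Y_U)\le2\alpha$. Either way, $d(j,Y_U)\le d(j,Z)+2\alpha$. Hence
$$N_{Y_U}(t)\le N_Z(t-2\alpha)+\xi(\beta)\qquad\text{for all }t\ge2\alpha .$$
Since $N_Z\le M_Z$, part (a) follows.

(b) By (4), it suffices to bound the integral of $(W(y_U)-W(\bar y_U))^+$. Fix a zone $[\alpha,\beta)$ with owner $Z$, and let $\varphi(t)=W(M_Z(t))$. This function is non-increasing and eventually zero. We split $[3\alpha,3\beta)$ into two parts.

On $[3\alpha,\beta)$ we have $\bar y_U=M_Z$. By subadditivity, the integrand is at most
$$\varphi(t-2\alpha)-\varphi(t)+W(\xi(\beta)).$$
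The integral of the difference telescopes to at most $\int_\alpha^{3\alpha}\varphi(t)\,dt$. This is at most $2\alpha W(\xi(\alpha))$, and it is zero if $\alpha=0$. The last term contributes at most $\beta W(\xi(\beta))$, and it contributes nothing if $\beta=\infty$.

On $[\beta,3\beta)$, where $\beta<\infty$, we have $t-2\alpha\ge\beta/2$. So $y_U(t)\le2\xi(\beta)$, and this part contributes at most $4\beta W(\xi(\beta))$.

Each $\tau\in\partial U$ is the right end of one zone and the left end of another. It is therefore charged at most $(1+4+2)\,\tau W(\xi(\tau))$. ∎

**Claim 4.5.** *Some offset $\rho$ satisfies $\sum_{U\in\mathcal U_\rho}\mathrm{err}(U)\le\varepsilon B$.*

*Proof.* For a non-increasing profile $M$, we have $\tau_qW(M(\tau_q/2))\le4\,c_{[\tau_q/4,\,\tau_q/2)}(M)$. The intervals $[\tau_q/4,\tau_q/2)$ are disjoint. Also, $\lambda>0$ implies $\mathrm{cost}(X)\le\Phi(X)<T\le2B$. By subadditivity,
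$$\sum_{q=0}^Q\tau_q\,W(\xi(\tau_q))\le4\bigl(\mathrm{cost}(X)+c(\widehat N)\bigr)\le12B .$$
So for some offset, the cuts contribute at most $12B/\Lambda$ to this sum. Each cut borders at most two regions. The total error is thus at most $14\cdot12B/\Lambda=\varepsilon B$. ∎

*Proof of Lemma 4.3.* Take the offset given by Claim 4.5. If a region $U$ is a window disjoint from $R$, then
$$\Phi(\bar y_U)-\Phi(X)=c_U(\widehat N)-c_U(N_X).$$
If $U$ is the merged region, which contains $R$, then
$$\Phi(\bar y_U)-\Phi(X)=c_{U\setminus R}(\widehat N)-c_{U\setminus R}(N_X)+\Gamma-\max\{c_R(N_X),\Gamma\}.$$

The first expression is at most $\varepsilon B$ by Lemma 4.1(b), and the second is at most $\varepsilon B$ by Lemma 4.1(c). By Lemma 4.4(b) and Claim 4.5, every region therefore has
$$\Phi(y_U)\le\Phi(X)+2\varepsilon B\le T+2\varepsilon B .$$
So (a) holds for every region.

Summed over all regions, the two expressions total $\Phi(\widehat N)-\Phi(X)\le B-\Phi(X)$. We now use (6), Lemma 4.4(b), Claim 4.5, and the identity $\lambda(|X|-k)=T-\Phi(X)$ to get
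$$\sum_{U\in\mathcal U_\rho}\Bigl[\Phi(y_U)-\Phi(X)+\lambda\bigl(|Y_U|-|X|\bigr)\Bigr]\le\bigl(B-\Phi(X)\bigr)+\varepsilon B-\bigl(T-\Phi(X)\bigr)=-\varepsilon B .$$
There are at most $Q+2$ regions, so some term is at most $-2\eta$. Adding $\Phi(X)+\lambda(|X|-k)=T$ to that term gives (b). Finally, $N_{Y_U}\le y_U$ by Lemma 4.4(a). ∎

## 5 Extension to continuous facility locations

Lemma 3.1 already allows $\mathcal F=\mathbb R$, so Theorems 1.1 and 1.2 hold for the continuous version. It remains to extend Theorem 1.3 to facilities placed anywhere on the edges. Let $\mathrm{OPT}$ now denote the continuous optimum.

Moving each facility to its nearest client at most doubles every client's cost. So running the algorithm of Section 4 with $\mathcal F=\mathcal C$ and constant accuracy gives a value $A'$ with $\mathrm{OPT}\le A'\le4\,\mathrm{OPT}$. If $A'=0$, we are done.

Otherwise, consider an optimal solution, and discard the facilities that serve no client. Every remaining facility is within distance $A'/w_1$ of a client, and hence of an endpoint of its edge.

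On every edge, starting from each endpoint, we place candidate facilities at spacing $\varepsilon A'/(4W(n))$, up to distance $A'/w_1$ from that endpoint. This creates $O(n/\varepsilon)$ candidates per edge. Moving each optimal facility to a candidate within one spacing increases the cost by at most $\varepsilon A'/4\le\varepsilon\,\mathrm{OPT}$. Running the algorithm of Section 4 on the subdivided tree completes the proof of Theorem 1.3. ∎

## 6 Conclusions

We determined the complexity of ordered $k$-median on lines and trees. The problem is strongly NP-hard on a line, exact algorithms need an exponent linear in the number of distinct weights under ETH, and trees admit an EPTAS.

We did not optimize the dependence on $\varepsilon$, and the best possible dependence remains open. The splicing argument holds in any metric, so the scheme applies to every class of metrics for which Lemma 2.3 holds. It does use the fact that an ordered objective is an integral over distance scales, since this is what lets us average the errors at the cuts. It would be interesting to know whether a similar scheme exists for arbitrary monotone symmetric norms.
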